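\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\med}{med}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Free}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\pair}[1]{\langle{#1}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Treewidth and planar Lipschitz spaces]{Treewidth in Lipschitz-free spaces and the classification of planar Lipschitz spaces}
\author{Claude}
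\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many convergent sequences in the Euclidean plane whose Lipschitz spaces are pairwise non-isomorphic, and isomorphic to neither $\Lip_0(\RR)$ nor $\Lip_0(\RR^2)$. This answers a question of Aliaga. The spaces are distinguished by factoring their finite pieces through Lipschitz-free spaces over graphs of bounded treewidth. We also prove that, for any fixed bound on the treewidth, the best constant of such a factorization for the $n\times n$ grid has order $\log n$.
\end{abstract}

\maketitle

\section{Introduction}

The space $\Lip_0(M)$ of Lipschitz functions on a pointed metric space $M$ is the dual of the Lipschitz-free, or transportation cost, space $\Free(M)$. The isomorphic classification of these spaces is far from complete even for subsets of Euclidean spaces; see the survey \cite{AliagaSurvey}. On the line it is settled, and $\Lip_0(M)$ is isomorphic to $\ell_\infty$ for every infinite $M\subset\RR$ \cite{Godard}. A second class appears in the plane. Naor and Schechtman \cite{NS}, building on work of Kislyakov \cite{Kislyakov}, proved that $\Free(\RR^2)$ does not embed into $L_1$, so $\Lip_0(\RR^2)$ is not isomorphic to $\ell_\infty$. This second class is large. It contains $\Lip_0(\ZZ^2)$ \cite{CCD} and, by a theorem of Aliaga \cite{Aliaga}, the Lipschitz space over every non-porous subset of the plane.

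Aliaga asked whether these are the only two classes, that is, whether $\Lip_0(M)$ is isomorphic to $\Lip_0(\RR)$ or to $\Lip_0(\RR^2)$ for every infinite $M\subset\RR^2$ \cite[Question 3]{Aliaga}. The question is also recorded in \cite{Mason,KK}. Kania and K\k{a}kol \cite{KK} recently found porous sets whose Lipschitz spaces are not isomorphic to $\ell_\infty$, but left open whether these spaces differ from $\Lip_0(\RR^2)$. The obstructions in \cite{NS,DKO,BGS,GO,KK} separate a Lipschitz space from $\ell_\infty$. To answer the question negatively one has to separate two Lipschitz spaces which both differ from $\ell_\infty$.

In this paper we show that subsets of the plane give infinitely many isomorphism classes of Lipschitz spaces, and that convergent sequences already suffice (Theorem \ref{tm:main}). The Lipschitz-free space over a finite weighted tree is isometric to some $\ell_1^n$, so comparison with $L_1$ amounts to comparison with trees. We replace trees by graphs of treewidth at most $w$, and prove that the resulting hierarchy does not collapse, even among planar sets.

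The main tool is an inequality for flows and potentials on graphs of bounded treewidth (Theorem \ref{tm:locality}). It also shows that factoring the identity of the Lipschitz-free space over the $n\times n$ grid through such graphs costs a factor of order $\log n$ (Theorem \ref{tm:grid}). For trees, the lower bound follows from the sharp estimate of the $L_1$-distortion by Gartland and Ostrovskii \cite{GO}. The closest earlier result for larger treewidth is nonlinear: Carroll and Goel \cite{CG} proved logarithmic lower bounds for random embeddings of planar graphs into graphs of bounded treewidth, as well as a hierarchy theorem for such embeddings. Their results do not apply to our problem, since a linear factorization need not be induced by maps between the metric spaces. Summing a single-scale estimate over many scales is an idea we take from \cite{Kislyakov,NS,GO}, and our examples are thin planar versions of recursive graphs like those in \cite{LP,CG}.

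\subsection{Notation}

Scalars are real. We identify the finitely supported elements of $\Free(M)$ with finitely supported measures of total mass zero, so base points play no role. We write $\delta(x)$ for the Dirac measure at $x$, and refer to \cite{Weaver} for the basic theory. The Euclidean norm is denoted by $|\cdot|$.

Graphs are finite, simple and connected, and each edge $\omega$ is oriented from $\omega^-$ to $\omega^+$. For $a\in\RR^{E(G)}$ we put $\partial a=\sum_\omega a(\omega)(\delta(\omega^+)-\delta(\omega^-))$, and we call $a$ a \emph{circulation} if $\partial a=0$. A \emph{weighted graph} has edge lengths $\ell(\omega)>0$ and carries the shortest path metric on its vertices. In that case
\[
\norm{\mu}_{\Free(G)}=\min\Big\{\sum_\omega\ell(\omega)|a(\omega)|:\partial a=\mu\Big\}.
\]

A graph has \emph{treewidth} at most $w$ if it has a tree decomposition whose bags contain at most $w+1$ vertices. Gluing two such graphs along a vertex or an edge gives another one. A \emph{binary tree} is a finite rooted tree in which every internal node $N$ has exactly two children, denoted $N'$ and $N''$. We will use the fact that branch-width is at most treewidth plus one \cite[(5.1)]{RS10}, in the following form.
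\begin{itemize}
\item[(B)] If $G$ has treewidth at most $w$, then its edges are the leaves of a binary tree such that, for every node $N$, at most $w+1$ vertices of $G$ belong both to an edge below $N$ and to an edge not below $N$.
\end{itemize}

Finally, $H_m$ is the grid graph on $\{0,\dots,m\}^2$, with edges oriented in the direction of increasing coordinates. When $m$ is understood, $V$ and $E$ are its vertex and edge sets, $Z\subset\RR^E$ is its space of circulations, and $e_0$ is the edge from $(0,0)$ to $(1,0)$. For $e\in E$ and $\beta\in\RR^V$ we put
\[
\norm{\beta}_e=\sum_{v\notin e}|\beta(v)|+\Big|\sum_{v\in V}\beta(v)\Big| .
\]
This seminorm vanishes exactly on the multiples of $\one_{e^+}-\one_{e^-}$.

\section{The locality inequality}

This section is devoted to the following result.

\begin{theorem}\label{tm:locality}
For every $w\geq1$ there are an integer $m=m(w)\geq w$ and a constant $K$ with the following property. Let $G$ be a graph of treewidth at most $w$. Let vectors $\alpha_\omega\in\RR^E$, $\omega\in E(G)$, be such that $\omega\mapsto\pair{\alpha_\omega,z}$ is a circulation on $G$ for every $z\in Z$. Let $y\colon V(G)\to\RR^V$ be any map, and put $\beta_\omega=y(\omega^+)-y(\omega^-)$. Then
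\[
\Big|\sum_{\omega}\alpha_\omega(e_0)\,\beta_\omega(e_0^+)\Big|\leq K\sum_\omega\sum_{e\in E}|\alpha_\omega(e)|\,\norm{\beta_\omega}_e .
\]
\end{theorem}

Some hypothesis on $G$ is needed. For $G=H_m$, $\alpha_\omega=\one_\omega$ and $y(v)=\one_v$, the left-hand side is $1$ and the right-hand side is $0$. Thus the theorem says that a graph of small treewidth cannot imitate the flows and potentials of a large grid edge by edge.

The proof studies sums of bilinear forms of low rank. Let $\cB_m$ be the space of bilinear forms on $Z\times\RR^V$, with any fixed norm. In this section, the constants implied by $\lesssim$ and $O(\cdot)$ depend only on $m$ and on a bound $\rho\geq1$ for the ranks. Call a form \emph{local} if it equals
\[
T_p(z,\varphi)=\sum_{e\in E}p(e)\,z(e)\big(\varphi(e^+)-\varphi(e^-)\big)
\]
for some $p\in\RR^E$. For a unit square $S$ of the grid, let $z_S$ be the unit circulation running counterclockwise around $S$. These form a basis of $Z$, and $z_\circ=\sum_Sz_S$ runs around the boundary of the grid. The \emph{pivots} are the pairs
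\[
(z_S,\one_v)\ \text{ with }v\notin S,\qquad (z_S,\one),\qquad (z_\circ,\one_v)\ \text{ with $v$ an interior vertex}.
\]
Let $n$ be their number, and let $q(T)\in\RR^n$ list the values of $T\in\cB_m$ on the pivots.

\begin{lemma}\label{lm:local}
A form $T$ is local if and only if $q(T)=0$. Moreover, $T_p=0$ if and only if $p$ is constant.
\end{lemma}

\begin{proof}
If $(z,\varphi)$ is a pivot, then $\varphi(e^+)=\varphi(e^-)$ on the support of $z$. So $q$ vanishes on local forms.

Consider the plane graph whose nodes are the midpoints of the edges of $H_m$, with one link for each pair $(S,v)$ with $v$ a vertex of $S$. The link goes from the side $e$ of $S$ that precedes $v$ counterclockwise to the side $e'$ that follows $v$. Then $T_p(z_S,\one_v)=p(e)-p(e')$. This graph is connected, which gives the second statement. Its bounded faces correspond to the squares and to the interior vertices of $H_m$, and the four links around each face are oriented cyclically. Suppose $q(T)=0$, and label the link $(S,v)$ by $T(z_S,\one_v)$. The labels around a face add up to $T(z_S,\one)=0$ or to $T(z_\circ,\one_v)=0$. Hence they are the differences $p(e)-p(e')$ of some $p$, and $T=T_p$.
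\end{proof}

We may therefore fix a linear map $T\mapsto p_T$ from $\cB_m$ to $\RR^E$ such that
\[
p_T(e_0)=0,\qquad \norm{T-T_{p_T}}\lesssim|q(T)| .
\]
If $T=T_p$, then necessarily $p_T=p-p(e_0)$. Let $\med T$ be the median of the coordinates of $p_T$, defined as the mean of the two middle values. The function $\med$ is Lipschitz on $\cB_m$, and $\med(tT)=t\med T$ for all $t\in\RR$.

\begin{lemma}\label{lm:rigid}
If $m\geq10\rho$ and $T\in\cB_m$ has rank at most $\rho$, then
\[
p_T(e)=\med T+O(|q(T)|)
\]
for all but at most $64\rho^2$ edges $e$.
\end{lemma}

\begin{proof}
Write $p=p_T$ and $\varepsilon=\max_{S,v}|(T-T_p)(z_S,\one_v)|\lesssim|q(T)|$. Call a square $S$ \emph{bad} if $|T_p(z_S,\one_v)|>(\rho+1)\varepsilon$ for one of its vertices $v$. Suppose that there are $\rho+1$ pairwise disjoint bad squares $S_i$, with corresponding vertices $v_i$. The matrix $(T(z_{S_i},\one_{v_j}))_{i,j}$ has diagonal entries of modulus greater than $\rho\varepsilon$, and all its other entries have modulus at most $\varepsilon$. So it is invertible, contrary to the bound on the rank. The squares split into four families of pairwise disjoint ones, so at most $4\rho$ squares are bad.

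Consider the rows and the columns of squares that contain no bad square. There is at least one of each kind, so their union is connected through common sides. Hence $p$ oscillates by $O(\varepsilon)$ on the edges of this union. The union omits at most $(4\rho)^2$ squares, and thus at most $64\rho^2$ edges. As $|E|=2m(m+1)>200\rho^2$, the median lies between two values taken on the union.
\end{proof}

The heart of the proof is that the median is almost additive along any binary tree of low-rank forms. We prove this by induction on the rank, using Gaussian elimination. Elimination is not linear, so we have to allow the forms themselves to be only approximately additive.

\begin{proposition}\label{pr:additive}
Let $m_0=10\rho$ and $m_k=3m_{k-1}+6$, and let $0\leq k\leq\rho$. Suppose that a form $T_N\in\cB_{m_k}$ of rank at most $\rho$ is attached to each node $N$ of a binary tree, and that $T_N$ has rank at most $k$ when $N$ is internal. Put $\varepsilon_N=\norm{T_N-T_{N'}-T_{N''}}$ for internal $N$. Then
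\[
\Big|\med T_{\mathrm{root}}-\sum_{N\text{ leaf}}\med T_N\Big|\lesssim\cE:=\sum_{N\text{ leaf}}|q(T_N)|+\sum_{N\text{ internal}}\varepsilon_N .
\]
\end{proposition}

\begin{proof}
We may assume that the root is internal. The left-hand side is the modulus of the sum of
\[
\Delta_N=\med T_N-\med T_{N'}-\med T_{N''}
\]
over all internal nodes. If $k=0$ then $T_N=0$, and $|\Delta_N|\lesssim\norm{T_{N'}+T_{N''}}=\varepsilon_N$ because $\med$ is odd and Lipschitz. So let $k\geq1$ and assume the result for $k-1$. Put $q_N=q(T_N)$ and
\[
g_N=|q_{N'}|+|q_{N''}|-|q_{N'}+q_{N''}|\geq0 .
\]
Since $q_N=q_{N'}+q_{N''}+O(\varepsilon_N)$, telescoping gives
\begin{equation}\label{eq:g}
\sum_{N\text{ internal}}g_N\lesssim\cE .
\end{equation}

\emph{Step 1: decomposition into blocks.} Let $\kappa=1/(8n)$. Given an internal node $R$, let $u=q_R/|q_R|$, or $u=0$ if $q_R=0$, and consider the convex cone
\[
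\Gamma=\{x\in\RR^n:\pair{x,u}>(1-\kappa)|x|\} .
\]
The \emph{block} $\mathfrak b$ with top $R$ consists of $R$ and of the internal nodes that can be reached by descending from $R$ through nodes with $q_N\in\Gamma$, the last node included. Its \emph{exits} are the children of its members that are not members themselves. Start with the block whose top is the root, and make every internal exit the top of a new block. This partitions the internal nodes.

An internal exit has $q_N\notin\Gamma$. Therefore, for each block,
\[
\kappa\sum_{\text{internal exits}}|q_N|\leq\sum_{\text{exits}}\big(|q_N|-\pair{q_N,u}\big)=\sum_{\text{exits}}|q_N|-|q_R|+O\Big(\sum_{N\in\mathfrak b}\varepsilon_N\Big).
\]
When we add these inequalities, the terms at the internal exits cancel on the right-hand side. We obtain
\begin{equation}\label{eq:exits}
\sum_{\text{blocks}}\Big(|q_R|+\sum_{\text{exits}}|q_N|\Big)\lesssim\cE .
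\end{equation}
By \eqref{eq:g} and \eqref{eq:exits}, it is enough to prove for each block that
\begin{equation}\label{eq:block}
\Big|\sum_{N\in\mathfrak b}\Delta_N\Big|\lesssim\cE_{\mathfrak b}:=|q_R|+\sum_{\text{exits}}|q_N|+\sum_{N\in\mathfrak b}(\varepsilon_N+g_N).
\end{equation}

If $q_R=0$ then $\mathfrak b=\{R\}$. Since $|E|>3\cdot64\rho^2$, some edge $e$ satisfies the conclusion of Lemma \ref{lm:rigid} for $T_R$, $T_{R'}$ and $T_{R''}$ at once. Then \eqref{eq:block} follows from the linearity of $T\mapsto p_T(e)$. From now on we assume $q_R\neq0$.

\emph{Step 2: elimination.} Choose a coordinate $j$ with $|u_j|\geq n^{-1/2}$. Unit vectors of $\Gamma$ are within $\frac12n^{-1/2}$ of $u$, so $|x_j|\geq\frac12n^{-1/2}|x|$ on $\Gamma$. Let $(z,\varphi)$ be the corresponding pivot.

The grid $H_{m_k}$ contains three translates of $H_{m_{k-1}}$ that avoid its boundary and lie at distance at least $2$ from each other. A square or a vertex meets at most one of them. Hence one of them, say $H'$, contains no vertex of the cycle $z$ and, if $\varphi=\one_v$, does not contain $v$. We mark the objects associated with $H'$ by primes. Extending circulations $z'$ and functions $\varphi'$ on $H'$ by zero, we can restrict any $T\in\cB_{m_k}$ to a form $T^\flat\in\cB_{m_{k-1}}$. The restriction of $T_p$ is the local form given by $p|_{E'}$. It follows that $|q'(T^\flat)|\lesssim|q(T)|$. If $T$ has rank at most $\rho$, then Lemma \ref{lm:rigid} and $|E'|>200\rho^2$ also give
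\begin{equation}\label{eq:restrict}
\med' T^\flat=\med T-p_T(e_0')+O(|q(T)|).
\end{equation}

By the choice of $H'$, the functionals $T\mapsto T(z',\varphi)$ and $T\mapsto T(z,\varphi')$ vanish on local forms. By Lemma \ref{lm:local} they are linear functions of $q(T)$. So, whenever $q(T)\in\Gamma$, we can write
\[
\frac{T(z',\varphi)\,T(z,\varphi')}{T(z,\varphi)}=h(q(T))(z',\varphi'),
\]
where $h\colon\Gamma\to\cB_{m_{k-1}}$ is a quadratic map divided by $x_j$. We fix one such formula for each pivot. The map $h$ is positively homogeneous, and on $\Gamma$ we have $\norm{h(x)}\lesssim|x|$, $\norm{Dh(x)}\lesssim1$ and $\norm{D^2h(x)}\lesssim1/|x|$. In particular, $h$ is Lipschitz on $\Gamma$. Moreover,
\begin{equation}\label{eq:taylor}
\norm{h(x_1)+h(x_2)-h(x_1+x_2)}\lesssim|x_1|+|x_2|-|x_1+x_2|\qquad(x_1,x_2\in\Gamma).
\end{equation}
Indeed, let $\xi=(x_1+x_2)/|x_1+x_2|$. Taylor's formula at $\xi$ and the identity $h(\xi)=Dh(\xi)\xi$ give
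\[
h(x_i)=Dh(\xi)x_i+O\Big(|x_i|\,\Big|\frac{x_i}{|x_i|}-\xi\Big|^2\Big)=Dh(\xi)x_i+O\big(|x_i|-\pair{x_i,\xi}\big),
\]
and we add these two formulas.

\emph{Step 3: the induction hypothesis.} The block and its exits form a binary tree. Attach to its nodes the forms
\[
\widetilde T_N=T_N^\flat-h(q_N)\quad(N\in\mathfrak b),\qquad \widetilde T_N=T_N^\flat\quad(N\text{ an exit}).
\]
For $N\in\mathfrak b$, the form $\widetilde T_N$ is a restriction of $T_N-T_N(\cdot,\varphi)T_N(z,\cdot)/T_N(z,\varphi)$, whose rank is one less than that of $T_N$. So the new forms have rank at most $k-1$ at internal nodes, and at most $\rho$ at the leaves.

Let $N\in\mathfrak b$. If both children of $N$ are in $\mathfrak b$, then \eqref{eq:taylor} and the Lipschitz property of $h$ yield
\[
\|\widetilde T_N-\widetilde T_{N'}-\widetilde T_{N''}\|\lesssim\varepsilon_N+g_N .
\]
If only $N''$ is an exit, the same norm is $O(\varepsilon_N+|q_{N''}|)$, because $\norm{h(q_N)-h(q_{N'})}\lesssim|q_N-q_{N'}|$. If both children are exits, it is $O(\varepsilon_N+|q_{N'}|+|q_{N''}|)$. Finally, $|q'(\widetilde T_N)|\lesssim|q_N|$ at the exits. The induction hypothesis therefore gives
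\[
\Big|\med'\widetilde T_R-\sum_{\text{exits}}\med'\widetilde T_N\Big|\lesssim\cE_{\mathfrak b}.
\]
By \eqref{eq:restrict}, $\med'\widetilde T_N=\med T_N-p_{T_N}(e_0')+O(|q_N|)$ for the top and for all exits. The linear terms $p_{T_N}(e_0')$ cancel up to $O(\sum_{N\in\mathfrak b}\varepsilon_N)$. This proves \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:locality}]
Let $\rho=w+1$ and $m=m_\rho$. Take the binary tree provided by (B), and put
\[
T_N(z,\varphi)=\sum_{\omega\text{ below }N}\pair{\alpha_\omega,z}\pair{\beta_\omega,\varphi}.
\]
Summation by parts gives $T_N(z,\varphi)=\sum_{x\in V(G)}c_x(z)\pair{y(x),\varphi}$, where $c_x(z)$ is the net inflow at $x$ of the circulation $\pair{\alpha_\omega,z}$ restricted to the edges below $N$. The functional $c_x$ is zero unless $x$ belongs both to an edge below $N$ and to an edge not below $N$. Hence $T_N$ has rank at most $\rho$, and $T_{\mathrm{root}}=0$. All $\varepsilon_N$ vanish, so Proposition \ref{pr:additive} yields
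\begin{equation}\label{eq:leaves}
\Big|\sum_\omega\med T_\omega\Big|\lesssim\sum_\omega|q(T_\omega)| .
\end{equation}

Now fix $\omega$, drop it from the notation, and put $D=\sum_e|\alpha(e)|\norm{\beta}_e$. Choose $e$ maximizing $|\alpha(e)|$, and write $\beta=b(\one_{e^+}-\one_{e^-})+\beta'$ with $b=\beta(e^+)$. Then $\norm{\beta'}_1\leq2\norm{\beta}_e$, so $|\alpha(e)|\norm{\beta'}_1\leq2D$. Any other edge $f$ misses some endpoint $v$ of $e$, and thus
\[
|\alpha(f)|\,|b|\leq|\alpha(f)|\,|\beta(v)|+|\alpha(e)|\norm{\beta'}_1\leq3D .
\]
Consequently, with $t=\alpha(e)b$,
\[
\alpha\otimes\beta=t\,\one_e\otimes(\one_{e^+}-\one_{e^-})+O(D),\qquad T=t\,T_{\one_e}+O(D).
\]
In particular $|q(T)|\lesssim D$. Also, $\med T_{\one_e}$ equals $-1$ if $e=e_0$ and $0$ otherwise. Comparing with the entry $(e_0,e_0^+)$ of $\alpha\otimes\beta$, we get $\med T=-\alpha(e_0)\beta(e_0^+)+O(D)$. Inserting both estimates in \eqref{eq:leaves} proves the theorem.
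\end{proof}

\section{Applications to isomorphic classification}

We now turn Theorem \ref{tm:locality} into lower bounds for the following quantity.

\begin{definition}
For a finite metric space $X$ and $w\geq1$, let $\gamma_w(X)$ be the infimum of $\norm{A}\norm{B}$ over all weighted graphs $G$ of treewidth at most $w$ and all operators $A\colon\Free(X)\to\Free(G)$ and $B\colon\Free(G)\to\Free(X)$ such that $BA$ is the identity.
\end{definition}

From now on $m=m(w)$ and $K$ are as in Theorem \ref{tm:locality}, and implied constants depend only on $w$.

\subsection{Frames}

Let $X\subset\RR^2$ be finite, and let $\cA$ be a finite family of oriented segments $s=[s^-,s^+]$ with endpoints in $X$. The length of $s$ is denoted $|s|$. For $f\in\RR^{\cA}$, the element $\partial f\in\Free(X)$ is defined as for graphs. A \emph{frame} consists of vectors $f_e\in\RR^{\cA}$ for $e\in E$ and Lipschitz functions $\varphi_v\colon\RR^2\to\RR$ for $v\in V$ such that
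\begin{enumerate}
\item[(F1)] there are measures $\nu_v$ on $X$ with $\partial f_e=\nu_{e^+}-\nu_{e^-}$ for all $e\in E$,
\item[(F2)] $\pair{\partial f_{e_0},\varphi_{e_0^+}}=1$.
\end{enumerate}
We associate with it the maps $\Phi_e=\big((\varphi_v)_{v\notin e},\sum_v\varphi_v\big)$ from $\RR^2$ to a finite-dimensional $\ell_1$ space.

\begin{proposition}\label{pr:frames}
Consider finitely many frames, indexed by $c$, and weights $\kappa_c\geq0$. For $s\in\cA$, let $L(s)$ be the Lipschitz constant of the $\ell_1$-valued map $\Psi_s=\big(\kappa_c|f^c_e(s)|\Phi^c_e\big)_{c,e}$. Then
\[
\sum_c\kappa_c\leq K\,\gamma_w(X)\sum_{s\in\cA}|s|\,L(s).
\]
\end{proposition}

\begin{proof}
Let $G,A,B$ be as in the definition of $\gamma_w(X)$. For $s\in\cA$, choose $a_s\in\RR^{E(G)}$ with
\[
\partial a_s=A\big(\delta(s^+)-\delta(s^-)\big),\qquad\sum_\omega\ell(\omega)|a_s(\omega)|\leq\norm{A}|s| .
\]
Put $b_\omega=B(\delta(\omega^+)-\delta(\omega^-))$, so that $\norm{b_\omega}\leq\norm{B}\ell(\omega)$. Fix a vertex $x_0$ of $G$. For a given frame, define
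\[
\alpha_\omega(e)=\sum_sf_e(s)a_s(\omega),\qquad y(x)(v)=\pair{B(\delta(x)-\delta(x_0)),\varphi_v}.
\]
The flow $\omega\mapsto\alpha_\omega(e)$ has boundary $A\partial f_e$. By (F1), the hypothesis of Theorem \ref{tm:locality} holds. By (F2),
\[
\sum_\omega\alpha_\omega(e_0)\beta_\omega(e_0^+)=\pair{BA\partial f_{e_0},\varphi_{e_0^+}}=1 .
\]
Moreover $\norm{\beta_\omega}_e=\norm{\pair{b_\omega,\Phi_e}}_1$, with the pairing taken coordinatewise. Apply Theorem \ref{tm:locality} to each frame, multiply by $\kappa_c$ and add. We get
\[
\sum_c\kappa_c\leq K\sum_s\sum_\omega|a_s(\omega)|\norm{\pair{b_\omega,\Psi_s}}_1\leq K\norm{B}\sum_sL(s)\sum_\omega\ell(\omega)|a_s(\omega)| ,
\]
and the result follows.
\end{proof}

All our frames use the same functions, up to an affine change of variables. Let $\chi\colon\RR\to[0,1]$ be equal to $1$ on $[-\frac13,\frac13]$, equal to $0$ outside $[-\frac23,\frac23]$, and affine on the two remaining intervals. Its integer translates add up to $1$. Given an affine bijection $\Lambda$ of $\RR^2$, the functions \emph{associated with} $\Lambda$ are defined by
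\[
\varphi_v(\Lambda x)=\chi(x_1-v_1)\chi(x_2-v_2).
\]
Let $U_e$ be the set of points within $\ell_\infty$-distance $\frac13$ of the segment $e$. For these functions,
\begin{equation}\label{eq:support}
\Phi_e\text{ is constant on }\Lambda(U_e)\text{ and vanishes outside }\Lambda([-1,m+1]^2).
\end{equation}
So $\Phi_e$ varies only on an annulus, as seen from a point close to $\Lambda(e)$. This is what lets us add up many scales.

\begin{lemma}\label{lm:annuli}
Let $x_0\in\RR^2$, and let $\Psi_i$ be finitely many $L$-Lipschitz maps from $\RR^2$ to finite-dimensional $\ell_1$ spaces. Suppose that $\Psi_i$ is constant on $\{|x-x_0|<r_i\}$ and on $\{|x-x_0|>R_i\}$. If no number lies in more than $J$ of the intervals $[r_i,R_i]$, then $(\Psi_i)_i$ is $JL$-Lipschitz into the $\ell_1$-sum.
\end{lemma}

\begin{proof}
At almost every point of a given segment, at most $J$ of the maps have a nonzero derivative along the segment. Integrate.
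\end{proof}

\subsection{Planar grids}

\begin{theorem}\label{tm:grid}
For every $w\geq1$ there is $c_w>0$ such that, for all $n\geq2$,
\[
c_w\log n\leq\gamma_w\big(\{0,\dots,n\}^2\big)\leq C\log n ,
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Let $X=\{0,\dots,n\}^2$. The upper bound is a standard consequence of \cite{FRT,Gupta}: there are weighted trees $G_i$ with vertex set $X$ and probabilities $\lambda_i$ such that $d_{G_i}\geq d_X$ and $\sum_i\lambda_id_{G_i}\leq C\log n\cdot d_X$. Gluing the trees at one vertex gives a tree whose Lipschitz-free space is the $\ell_1$-sum of the spaces $\Free(G_i)$. Take $A\mu=(\lambda_i\mu)_i$ and $B(\mu_i)_i=\sum_i\mu_i$.

For the lower bound we may assume that $n$ is large, as $\gamma_w(X)\geq1$. Let $\cA$ consist of the unit edges of the grid $X$. Take $r=6\cdot2^j$, $j\geq0$, with $(m+1)r\leq n/2$, and $\tau\in\ZZ^2$ with $\tau+[0,(m+1)r]^2\subset[0,n]^2$. Let the functions $\varphi_v$ be associated with $\Lambda x=\tau+rx$. Let $f_e$ be the average, over $t\in\{0,\dots,r/6\}^2$, of the unit flow along the straight path from $\Lambda e^-+t$ to $\Lambda e^++t$. This defines a frame, to which we give weight $1$. The number of these frames is $\gtrsim n^2\log n$.

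Fix $s\in\cA$ and $r$. There are $O(r^2)$ pairs $(\tau,e)$ with $f_e(s)\neq0$. For each of them, $|f_e(s)|\leq6/r$ and $\Phi_e$ is $O(1/r)$-Lipschitz. By \eqref{eq:support}, $\Phi_e$ is constant within distance $r/6$ of $s^-$ and vanishes at distance greater than $2(m+2)r$. So the part of $\Psi_s$ belonging to the scale $r$ is $O(1)$-Lipschitz, and Lemma \ref{lm:annuli} gives $L(s)\lesssim1$. Proposition \ref{pr:frames} now reads $n^2\log n\lesssim\gamma_w(X)\,n^2$.
\end{proof}

\begin{remark}
Diamond and Laakso graphs have treewidth $2$. So the Lipschitz-free spaces over planar grids are not uniformly isomorphic to uniformly complemented subspaces of the Lipschitz-free spaces over these graphs. The same holds for the weighted graphs in any minor-closed class that omits a planar graph, since such a class has bounded treewidth \cite{RS5}.
\end{remark}

\subsection{Subsets of the plane}

We come to the answer to Aliaga's question.

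\begin{theorem}\label{tm:main}
There are sets $M_1,M_2,\ldots\subset\RR^2$, each consisting of a convergent sequence and its limit, such that
\begin{enumerate}
\item[(i)] for $i<j$, $\Lip_0(M_j)$ is not isomorphic to a complemented subspace of $\Lip_0(M_i)$,
\item[(ii)] no $\Lip_0(M_j)$ is isomorphic to a complemented subspace of $\Lip_0(\RR)$,
\item[(iii)] $\Lip_0(\RR^2)$ is not isomorphic to a complemented subspace of any $\Lip_0(M_j)$.
\end{enumerate}
In particular, the spaces $\Lip_0(\RR)$, $\Lip_0(\RR^2)$, $\Lip_0(M_1)$, $\Lip_0(M_2),\ldots$ are pairwise non-isomorphic.
\end{theorem}

We first explain how $\gamma_w$ produces an isomorphic invariant. Say that a metric space $M$ has \emph{width at most $w$} if there is $\lambda$ such that every finite subset of $M$ lies in a finite subset that is bi-Lipschitz equivalent, with distortion at most $\lambda$, to a weighted graph of treewidth at most $w$. For instance, $\RR$ has width at most $1$.

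\begin{lemma}\label{lm:invariant}
Let $M$ have width at most $w$, and let $M'\subset\RR^2$. If $\Lip_0(M')$ is isomorphic to a complemented subspace of $\Lip_0(M)$, then $\gamma_w$ is bounded on the finite subsets of $M'$.
\end{lemma}

\begin{proof}
For every finite $X\subset\RR^2$, there is a linear operator that extends Lipschitz functions from $X$ to $\RR^2$ and whose norm is bounded by an absolute constant \cite{JLS,LN}. Hence there is $C$ such that, for every finite $X\subset M'$, there are operators $P\colon\Lip_0(X)\to\Lip_0(M)$ and $R\colon\Lip_0(M)\to\Lip_0(X)$ with $RP$ the identity and $\norm{P}\norm{R}\leq C$.

Let $B$ be the restriction of $P^*$ to $\Free(M)$. The principle of local reflexivity gives an operator $J$ from $R^*(\Free(X))\subset\Free(M)^{**}$ to $\Free(M)$, of norm at most $2$, that preserves the pairing with the range of $P$. Then $A=JR^*$ satisfies $BA=\mathrm{id}$ and $\norm{A}\norm{B}\leq2C$. By density, there are a finite set $Y\subset M$ and an operator $A'\colon\Free(X)\to\Free(Y)$ with $\norm{A-A'}\leq1/(2\norm{B})$. We may enlarge $Y$ so that it is equivalent to a graph of treewidth at most $w$ with distortion at most $\lambda$. Since $\norm{A'}\leq2\norm{A}$ and $\norm{(BA')^{-1}}\leq2$, we get $\gamma_w(X)\leq8C\lambda$.
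\end{proof}

We thus need planar sets of finite width on which $\gamma_w$ is unbounded. They are built by repeatedly replacing segments with thin copies of $H_m$. Identify $\RR^2$ with $\mathbb C$ and put $\theta_j=1/(j+1)$. What matters is that $\sum\theta_j$ diverges while $\sum\theta_j^2$ converges.

We define oriented segments, called \emph{cells}, in successive generations. The only cell of generation $1$ is $[0,1]$. For a cell $\sigma=[a,b]$ of generation $j$, let
\[
\Lambda_\sigma(x_1,x_2)=a+(b-a)\,\frac{x_1+x_2+i\theta_j(x_2-x_1)}{2m}.
\]
This map sends the grid onto a thin rhombus with long diagonal $\sigma$. Each segment $e_\sigma=\Lambda_\sigma(e)$, $e\in E$, has length $|\sigma|\sqrt{1+\theta_j^2}/(2m)$. Divide it into $n_j$ equal \emph{pieces}, where $n_j$ is a multiple of $(j+1)^2$. The pieces at distance at least $\theta_j^2|e_\sigma|$ from both ends of $e_\sigma$ are the \emph{children} of $\sigma$, and they are cells of generation $j+1$. They cover the fraction $1-2\theta_j^2$ of $e_\sigma$.

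Let $Q(\sigma)$ be the closed square with diagonal $\sigma$. We choose $n_j$ so large that every child $\tau\subset e_\sigma$ satisfies:
\begin{enumerate}
\item[(G1)] $Q(\tau)\subset Q(\sigma)$, and $Q(\tau)$ is at distance at least $100|\tau|$ from $f_\sigma$ for every edge $f\neq e$,
\item[(G2)] $|\tau|\leq\theta_j|\sigma|/(50m)$.
\end{enumerate}
This is possible because the children on $e_\sigma$ cover a compact set which does not depend on $n_j$, lies in the interior of $Q(\sigma)$, and misses the other segments $f_\sigma$. Let $P(\sigma)$ be the set of endpoints of all pieces of $\sigma$, and let $X_k$ be the union of the sets $P(\sigma)$ over the cells of generation at most $k$.

\begin{lemma}\label{lm:upper}
There is a graph of treewidth at most $4m+5$ with vertex set $X_k$ whose path metric $d$, for Euclidean edge lengths, satisfies $|x-x'|\leq d(x,x')\leq30|x-x'|$.
\end{lemma}

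\begin{proof}
Let $\sigma=[a,b]$ have generation $j\leq k$. Give the point $\Lambda_\sigma(x_1,x_2)\in P(\sigma)$ the level $n_j(x_1+x_2)$. This is an integer, and each level contains at most $2m+2$ points. Let $G_\sigma$ be the graph on $P(\sigma)$ in which we join $a$ to $b$, and also any two points whose levels differ by at most $1$. The bags formed by two consecutive levels together with $a$ and $b$ show that $G_\sigma$ has treewidth at most $4m+5$. Our graph is the union of the graphs $G_\sigma$.

Let $x,x'\in P(\sigma)$, with the level of $x$ not above that of $x'$. Follow pieces forward from $x$ up to the level of $x'$. This path has length at most $\sqrt2|x-x'|$, and at most one more edge takes us to $x'$. Thus
\begin{equation}\label{eq:four}
d(x,x')\leq(1+2\sqrt2)|x-x'|\leq4|x-x'|\qquad(x,x'\in P(\sigma)).
\end{equation}

Let $X(\sigma)\subset Q(\sigma)$ be the set of points of $X_k$ coming from $\sigma$ and its descendants. Suppose that $j<k$. Let $\tau\subset e_\sigma$ be a child, let $x\in X(\tau)$, and let $\bar x$ be an endpoint of $\tau$ nearest to $x$. If $x'$ belongs to $P(\sigma)$ or to $X(\tau')$ for another child $\tau'$, then
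\begin{equation}\label{eq:anchor}
|x-\bar x|\leq\sqrt2\,|x-x'| .
\end{equation}
Indeed, if $x'\in e_\sigma\cap P(\sigma)$ or $\tau'\subset e_\sigma$, then the orthogonal projection of $x'$ onto the line through $\tau$ is not interior to $\tau$, and \eqref{eq:anchor} holds because $x\in Q(\tau)$. In the remaining cases (G1) gives $|x-x'|\geq99|\tau|$.

By \eqref{eq:anchor}, the set $X(\tau)$ meets $P(\sigma)$ and the other sets $X(\tau')$ only in endpoints of $\tau$. So our graph is obtained by repeatedly gluing the graphs $G_\tau$ along the edges $\tau$, and its treewidth is at most $4m+5$.

Next, we claim that $d(x,a)\leq5|x-a|$ whenever $x\in X(\sigma)$ and $a$ is an endpoint of $\sigma$. For $x\in P(\sigma)$ this follows from \eqref{eq:four}. If $x\in X(\tau)$ for a child $\tau$, then $|x-\bar x|\leq|\tau|\leq|x-a|/100$ by (G1), because $a$ lies on two of the segments $f_\sigma$. By downward induction on the generation,
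\[
d(x,a)\leq5|x-\bar x|+4|\bar x-a|\leq9|x-\bar x|+4|x-a|\leq5|x-a| .
\]

Finally, given $x,x'\in X_k$, take a cell $\sigma$ of the largest generation such that $x,x'\in X(\sigma)$. Define $\bar x,\bar x'\in P(\sigma)$ as above, leaving points of $P(\sigma)$ unchanged. The claim, \eqref{eq:four} and \eqref{eq:anchor} give
\[
d(x,x')\leq5|x-\bar x|+4|\bar x-\bar x'|+5|\bar x'-x'|\leq(4+18\sqrt2)|x-x'|\leq30|x-x'| .
\]
The lower bound for $d$ is the triangle inequality.
\end{proof}

\begin{lemma}\label{lm:lower}
We have $\gamma_w(X_k)\gtrsim\log k$.
\end{lemma}

\begin{proof}
Only cells of generation at most $k$ are considered in this proof. Let $\cA$ consist of those pieces of cells that are not cells themselves. Let $\eta(e)$ be the probability that a uniformly random increasing path in $H_m$ from $(0,0)$ to $(m,m)$ uses the edge $e$. Then $\eta$ is a unit flow between these corners, $\eta(e)\gtrsim1$ for all $e$, and $\sum_e\eta(e)=2m$.

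Define weights by $\pi([0,1])=1$ and $\pi(s)=\pi(\sigma)\eta(e)$ for each piece $s$ of $e_\sigma$. If $\sigma$ has generation $j$, then the sum of $\pi(s)|s|$ over its pieces is $\sqrt{1+\theta_j^2}\,\pi(\sigma)|\sigma|$, and its children account for the fraction $1-2\theta_j^2$ of this sum. As $\sum\theta_j^2<\infty$, it follows that
\begin{equation}\label{eq:mass}
\sum_{s\in\cA}\pi(s)|s|\lesssim1,\qquad\sum_{\sigma\text{ of generation }j}\pi(\sigma)|\sigma|\gtrsim1\quad(j\leq k).
\end{equation}

For a cell $\sigma$ and $e\in E$, define $f_e^\sigma\in\RR^{\cA}$ by
\[
f_e^\sigma(s)=\frac{\pi(s)}{\pi(\sigma)\eta(e)}
\]
if $s$ is a piece of $e_\sigma$ or descends from one, and by $f_e^\sigma(s)=0$ otherwise. Thus $f_e^\sigma$ is the sum of $\one_s$ over the pieces $s\in\cA$ of $e_\sigma$ and of $\sum_{e'}\eta(e')f_{e'}^\tau$ over the cells $\tau$ among its pieces. Since $\eta$ is a unit flow, downward induction gives
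\[
\partial f_e^\sigma=\delta(\Lambda_\sigma e^+)-\delta(\Lambda_\sigma e^-).
\]
So these vectors and the functions associated with $\Lambda_\sigma$ form a frame. We give it the weight $\kappa_\sigma=\theta_j\pi(\sigma)|\sigma|$, where $j$ is the generation of $\sigma$. By \eqref{eq:mass},
\[
\sum_\sigma\kappa_\sigma\gtrsim\sum_{j\leq k}\theta_j\gtrsim\log k .
\]

Fix $s\in\cA$. Let $\sigma_1,\dots,\sigma_l$ be the cells from which it descends, with $\sigma_j$ of generation $j$, and let $e_j$ be the edge for which $f_{e_j}^{\sigma_j}(s)\neq0$. The nonzero components of $\Psi_s$ are
\[
\frac{\pi(s)}{\eta(e_j)}\,\theta_j|\sigma_j|\,\Phi_{e_j}^{\sigma_j},\qquad j=1,\dots,l .
\]
The linear part of $\Lambda_{\sigma_j}$ has singular values $|\sigma_j|/(\sqrt2m)$ and $\theta_j|\sigma_j|/(\sqrt2m)$. So each component is $O(\pi(s))$-Lipschitz. Moreover, \eqref{eq:support} shows that the $j$-th component is constant within distance $\theta_j|\sigma_j|/(5m)$ of the segment $\Lambda_{\sigma_j}(e_j)$, and that it vanishes outside a set of diameter at most $3|\sigma_j|$ containing this segment. The point $s^-$ lies on this segment if $j=l$, and in $Q(\sigma_{j+1})$ otherwise. By (G2), the $j$-th component is therefore constant on both
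\[
\{|x-s^-|<\theta_j|\sigma_j|/(10m)\}\qquad\text{and}\qquad\{|x-s^-|>4|\sigma_j|\}.
\]
The intervals $[\theta_j|\sigma_j|/(10m),\,4|\sigma_j|]$ are pairwise disjoint, again by (G2). Lemma \ref{lm:annuli} yields $L(s)\lesssim\pi(s)$. Now Proposition \ref{pr:frames} and \eqref{eq:mass} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Given $w$, take the sets $X_k$ constructed with $m=m(w)$ and put
\[
M(w)=\{0\}\cup\bigcup_{k\geq1}Y_k,\qquad Y_k=4^{-k}(2+X_k).
\]
Each $Y_k$ is finite and its points have modulus between $2\cdot4^{-k}$ and $3\cdot4^{-k}$. So $M(w)$ is a sequence converging to $0$, together with its limit. By Lemma \ref{lm:lower}, $\gamma_w$ is unbounded on its finite subsets.

On the other hand, $M(w)$ has width at most $4m(w)+5$. To see this, put on $Y_1,\dots,Y_l$ the rescaled graphs of Lemma \ref{lm:upper}, and join $0$ to each point $2\cdot4^{-k}\in Y_k$. The treewidth does not increase, and $d(x,0)\leq16|x|$ for all vertices $x$. If $x\in Y_k$ and $x'\in Y_{k'}$ with $k<k'$, then $|x'|\leq\frac38|x|$, and hence $d(x,x')\leq16(|x|+|x'|)\leq36|x-x'|$. So the distortion is at most $36$ for every $l$.

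Now let $w_1=1$, $w_{j+1}=4m(w_j)+5$ and $M_j=M(w_j)$. The sequence $(w_j)$ is increasing. The line and all sets $M_i$ with $i<j$ have width at most $w_j$, while $\gamma_{w_j}$ is unbounded on the finite subsets of $M_j$. Lemma \ref{lm:invariant} gives (i) and (ii). It also gives (iii), because $M_j$ has width at most $w_{j+1}$ and $\gamma_{w_{j+1}}$ is unbounded on the finite subsets of $\RR^2$ by Theorem \ref{tm:grid}.
\end{proof}

\begin{remark}
By Lemma \ref{lm:invariant} and Theorem \ref{tm:grid}, $\Lip_0(\RR^2)$ is not isomorphic to a complemented subspace of $\Lip_0(M)$ for any metric space $M$ of finite width, planar or not. We do not decide the particular case raised in \cite{KK}, namely whether $\Lip_0([0,1]\times\Delta)$ is isomorphic to $\Lip_0(\RR^2)$ when $\Delta$ is the middle-third Cantor set.
\end{remark}

\end{document}
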